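\documentclass[reqno,11pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Monotone wavefronts beyond the perturbative range]{Monotone wavefronts for a nonlocal bistable reaction-diffusion equation beyond the perturbative range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider wavefronts of
$$u_t=u_{xx}+u^2(1-J_\sigma*u)-du,\qquad J_\sigma(x)=\sigma^{-1}J(x/\sigma).$$
Wavefronts from $0$ to the largest equilibrium were known only for sufficiently small $\sigma$. For $0<d\le 2/9$ and every even kernel with an exponential moment, we give explicit numbers $\sigma_-<\sigma_+\le\sqrt2\,\sigma_-$ such that a monotone wavefront exists for all $\sigma\le\sigma_-$ and for no $\sigma>\sigma_+$. The local wavefront continues through monotone wavefronts up to the curve on which the characteristic equation loses its negative roots, and uniqueness holds in an explicit range of $\sigma$. For monotone wavefronts between the two largest equilibria we give a necessary and sufficient condition, valid for every kernel and every speed $c\ge\sqrt2$.
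\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+u^2(1-J_\sigma*u)-du\quad\hbox{in }(0,\infty)\times\R .
\end{equation}
Here $0\le d<\frac14$, $J_\sigma(x)=\frac1\sigma J(\frac x\sigma)$, and $J\in L^1(\R)$ is nonnegative with integral one. The equilibria are $0$ and
$$a=\tfrac12(1-\sqrt{1-4d}),\qquad A=\tfrac12(1+\sqrt{1-4d}),$$
so that $a+A=1$ and $aA=d$. The equation models a sexually reproducing population with mortality $d$, whose members consume resources over distances of order $\sigma$.

A \emph{wavefront from $\ell\in\{0,a\}$ to $A$} is a solution $u=\omega(x+ct)\ge0$ with $\omega(-\infty)=\ell$ and $\omega(+\infty)=A$. Its profile $\omega\in C^2(\R)$ solves
\begin{equation}\label{tw}
\omega''-c\omega'+\omega^2(1-J_\sigma*\omega)-d\omega=0 .
\end{equation}
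It is \emph{monotone} if $\omega'\ge0$.

In the local case, denoted by $\sigma=0$, the reaction is $f_0(u)=u(u-a)(A-u)$. For $d>0$ there is, up to translation, one wavefront from $0$ to $A$ \cite{FM}. It is given by
\begin{equation}\label{loc}
\omega'=\omega(A-\omega)/\sqrt2,\qquad c=(A-2a)/\sqrt2 .
\end{equation}
Monotone wavefronts from $a$ to $A$ exist exactly for $c\ge c_0$, where $c_0=1/\sqrt2$ if $d\le\frac3{16}$ and $c_0=2\sqrt{a(A-a)}$ if $d\ge\frac3{16}$; see \cite{HR}.

For $\sigma>0$ there is no comparison principle. For the nonlocal Fisher-KPP equation, Berestycki {\it et al.} \cite{BNPR} constructed semi-wavefronts. Fang and Zhao \cite{FZ}, following Gomez and Trofimchuk \cite{GT}, characterized the speeds of its monotone wavefronts through the roots of a characteristic equation.

Less is known for bistable reactions. For $u(u-\theta)(1-J_\sigma*u)$, Alfaro {\it et al.} \cite{ACR} obtained semi-wavefronts, which are wavefronts when $\sigma$ is small and $\theta\ne\frac12$. For equations with one discrete delay and a unimodal reaction, Trofimchuk and Volpert \cite{TV} continued monotone bistable wavefronts globally in the delay. Their theory does not cover a two-sided kernel.

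For \eqref{pde} itself, Apreutesei {\it et al.} \cite{ADV} obtained wavefronts from $0$ to $A$ for small $\sigma$ by the implicit function theorem. Li, Latos and Chen \cite{LLC} treated $d<\frac29$ by degree theory, and again reach $A$ only for small $\sigma$. They also found monotone wavefronts from $a$ to $A$, under a sufficient condition which includes $c\ge2\sqrt{2A-d}>2$. Han {\it et al.} \cite{HCY} allow wide kernels, but the state behind their wave is not identified. To our knowledge, no wavefront from $0$ to $A$ has been constructed outside a perturbative range of $\sigma$.

To state our results, put $M(\lambda)=\int_\R J(s)e^{\lambda s}ds\in(0,+\infty]$ and
\begin{equation}\label{cstar}
c_*(\sigma)=\inf_{\mu>0}\frac{A^2M(\sigma\mu)-d-\mu^2}{\mu}\in[-\infty,+\infty].
\end{equation}
The inequality $c\ge c_*(\sigma)$ means that the linearization of \eqref{tw} at $A$ has a solution $e^{-\mu\xi}$ with $\mu>0$. The condition in \cite{LLC} involves the larger number obtained by writing $+d$ for $-d$ in \eqref{cstar}.

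Our first theorem replaces \cite[Theorem 1.1]{LLC} by a criterion.

\begin{theorem}\label{T1}
Let $0\le d<\frac14$.
\begin{enumerate}
\item[(i)] Let $\sigma>0$. If $c<c_*(\sigma)$, there is no monotone wavefront from $a$ to $A$ with speed $c$. If $c\ge(1+A)/\sqrt2$, there is one if and only if $c\ge c_*(\sigma)$.
\item[(ii)] Assume that $M$ is finite near $0$. If $c_1>c_0$, then for all small $\sigma$ such wavefronts exist for every $c\ge c_1$. If $c_1<c_0$, then for all small $\sigma$ they exist for no $c\le c_1$.
\end{enumerate}
\end{theorem}

Thus the set of speeds is exactly $[c_*(\sigma),\infty)$ once $c_*(\sigma)\ge(1+A)/\sqrt2$. For even $J$ this holds for all large $\sigma$.

The main result concerns the bistable connection. Put
$$c_-=\frac{A-2a}{\sqrt3},\qquad c_+=A-a .$$

\begin{theorem}\label{T2}
Let $0<d\le\frac29$, and let $J$ be even with $M(\lambda)<\infty$ for some $\lambda>0$. The equations $c_*(\sigma_\pm)=c_\pm$ define numbers $0<\sigma_-<\sigma_+\le\sqrt2\,\sigma_-$, and the following holds.
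\begin{enumerate}
\item[(i)] For $0<\sigma\le\sigma_-$ there is a wavefront from $0$ to $A$ with $\omega'>0$. For $\sigma>\sigma_+$ there is no monotone wavefront from $0$ to $A$.
\item[(ii)] For $\sigma>0$, every monotone wavefront from $0$ to $A$ has $c>0$ and
$\max\{c_-,c_*(\sigma)\}\le c\le c_+$.
\item[(iii)] There is a compact connected set of triples $(\sigma,c,\omega)\in[0,\infty)\times\R\times C_b(\R)$, all of them wavefronts from $0$ to $A$ with $\omega'>0$, which contains the local wavefront \eqref{loc} and a triple with $c=c_*(\sigma)$.
\item[(iv)] Suppose that
\begin{equation}\label{uq}
\lambda^2-c_+\lambda-d\ge A^2M(\sigma\lambda)\quad\hbox{for some }\lambda>0 .
\end{equation}
Then there is exactly one monotone wavefront $(c,\omega)$ from $0$ to $A$, up to translation.
\end{enumerate}
\end{theorem}

So the range of existence is determined up to a factor $\sqrt2$ for every such kernel, and the branch in (iii) reaches the boundary of the region $c\ge c_*(\sigma)$ allowed by (ii). For the standard Gaussian and $d=\frac3{16}$ one finds $\sigma_-\approx1.31$ and $\sigma_+\approx1.57$, and \eqref{uq} holds for $\sigma\le0.9$. We do not decide existence for an individual $\sigma\in(\sigma_-,\sigma_+]$. At $d=\frac29$ the local wavefront is stationary, whereas the nonlocal ones invade.

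The exponential moment in Theorem \ref{T2} is necessary, by Lemma \ref{nec} below. If monotonicity is not required, the method of \cite{ADV} works with no assumption on the kernel, and we record this for completeness.

\begin{proposition}\label{P}
Let $0<d<\frac14$. For every $J$ and all small $\sigma>0$ there is a wavefront from $0$ to $A$. If $M(\lambda)=\infty$ for all $\lambda>0$, then every wavefront with $\sigma>0$ takes values above $A$.
\end{proposition}

In particular, the bound $\omega\le A$ stated in \cite[Theorem 1.2]{LLC} cannot hold for wavefronts when, say, $J$ is a multiple of $(1+s^2)^{-2}$. No result of \cite{LLC} is used below.

We now describe the method. We regard $J_\sigma*\omega$ as a function $V$ of the value $u=\omega$, solve a local phase-plane problem for each $V$, and look for a fixed point. This produces a monotone profile which may reach $A$ at a finite point. It is a wavefront exactly when $c\ge c_*(\sigma)$.

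The main difficulty in the bistable case is that the local problem could split into several stacked fronts. For even $J$, the function $V$ satisfies a continuous form of Landau's inequalities for the scores of a tournament \cite{La}. We show that these inequalities exclude splitting and bound the speed, uniformly in $J$ and $\sigma$.

The lower bound on the speed uses the multiplier argument of Benguria and Depassier \cite{BD}. Uniqueness follows an idea that Trofimchuk {\it et al.} \cite{TPT} used for monostable equations: a nonlocal linear operator with positive inverse is combined with the sliding method \cite{BN}. The statement of (iii) is modelled on \cite{TV}.

Section 2 contains the analysis near $A$, the phase-plane reduction and the proof of Theorem \ref{T1}. Section 3 contains the proofs of Theorem \ref{T2} and Proposition \ref{P}.

\section{Monotone wavefronts from $a$ to $A$}

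We use freely the following standard facts. A bounded solution of \eqref{tw} has bounded first and second derivatives. If it has a limit at $\pm\infty$, then $\omega'\to0$ there and the limit is a zero of $f_0$.

Write $w=A-\omega$. Then
\begin{equation}\label{g}
g[\omega]:=\omega^2(1-J_\sigma*\omega)-d\omega=\omega\,(\omega J_\sigma*w-aw),
\end{equation}
and \eqref{tw} reads
\begin{equation}\label{weq}
w''-cw'+a\omega w=\omega^2J_\sigma*w .
\end{equation}
Put $\Phi(\mu)=\mu^2+c\mu+d-A^2M(\sigma\mu)$, so that $\Phi(0)<0$. We have
\begin{equation}\label{equiv}
c\ge c_*(\sigma)\iff\Phi(\mu)\ge0\ \hbox{ for some }\mu>0 .
\end{equation}
Indeed, if $J$ has no mass on $(0,\infty)$, both sides hold for all $c$. Otherwise the quotient in \eqref{cstar} is lower semicontinuous and tends to $+\infty$ as $\mu\to0$ and as $\mu\to\infty$, so its infimum is attained.

The first two lemmas explain the role of $c_*(\sigma)$.

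\begin{lemma}\label{nec}
If \eqref{tw} has a nonconstant solution with $0\le\omega\le A$ and $\omega(+\infty)=A$, then $c\ge c_*(\sigma)$.
\end{lemma}

\begin{proof}
Suppose not. Then $\Phi<0$ on $[0,\infty)$ and $J$ has mass on $(0,\infty)$. Let
$$K_n=(1-\tfrac1n)A^2J_\sigma\mathbf 1_{[-n,n]},\qquad \chi_n(\mu)=\mu^2+c\mu+d-\int_\R K_n(s)e^{\mu s}ds .$$
For large $n$ the sets $\{\mu\ge0:\chi_n(\mu)\ge0\}$ are compact and nested, with empty intersection. Fix such an $n$ for which the set is empty, and drop the index. Since $\chi(+\infty)=-\infty$, there are $\eta,\mu_0>0$ with $\chi\le-2\eta$ on $[-\mu_0,\infty)$. By \eqref{weq} and $a\omega\le d$, after a translation the bounded function
$$h=w''-cw'+dw-K*w$$
is nonnegative on $[0,\infty)$.

Given $\mu,\varepsilon,L>0$, let $\psi(\xi)=e^{\mu\xi}(1+e^{\varepsilon(\xi-L)})^{-(\mu+\mu_0)/\varepsilon}$. This function decays exponentially at both ends. Its logarithmic derivative $\nu=\psi'/\psi$ satisfies $-\mu_0<\nu<\mu$ and $|\nu'|\le\varepsilon(\mu+\mu_0)$. As $K$ has compact support,
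$$\psi''+c\psi'+d\psi-\int_\R K(s)\psi(\cdot+s)\,ds=\big(\chi(\nu)+O(\varepsilon)\big)\psi\le-\eta\psi$$
for small $\varepsilon$, uniformly in $\xi$ and $L$. Integration by parts gives
$$\eta\int_\R\psi w\le-\int_\R\psi h\le\|h\|_\infty/\mu .$$
Letting $L\to\infty$, we get $\eta\int_\R e^{\mu\xi}w\le\|h\|_\infty/\mu$ for every $\mu>0$. Hence $w=0$ on $[0,\infty)$, and $\xi_1=\sup\{\xi:w(\xi)>0\}$ is finite. By \eqref{weq}, $J_\sigma*w=0$ on $(\xi_1,\infty)$. But
$$\int_{\xi_1}^\infty J_\sigma*w=\int_0^\infty J_\sigma(s)\int_{\xi_1-s}^{\xi_1}w(\xi)\,d\xi\,ds>0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{contact}
Let $\omega\in W^{2,\infty}(\R)$ be equal to $A$ on $[\xi_0,\infty)$. Suppose that on $(-\infty,\xi_0)$ it solves \eqref{tw} and satisfies
\begin{equation}\label{subt}
0\le\omega<A,\qquad (A+\omega)J_\sigma*w>aw .
\end{equation}
Then $c<c_*(\sigma)$.
\end{lemma}

\begin{proof}
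Let $h=w''-cw'+dw-A^2J_\sigma*w$. On $(-\infty,\xi_0)$, \eqref{weq} gives
$$h=-w\big((A+\omega)J_\sigma*w-aw\big)<0 .$$
On $(\xi_0,\infty)$ we have $h=-A^2J_\sigma*w\le0$. Thus, for every $\mu>0$ with $M(\sigma\mu)<\infty$,
$$\Phi(\mu)\int_\R e^{\mu\xi}w=\int_\R e^{\mu\xi}h<0 .$$
The claim follows from \eqref{equiv}.
\end{proof}

Next we pass to the phase plane. Let $\ell\in\{0,a\}$. For a nondecreasing function $V:(\ell,A)\to[\ell,A]$, put
$$f_V(u)=u^2(1-V(u))-du .$$
By Helly's theorem these functions $V$ form a compact convex subset of $L^1(\ell,A)$. A \emph{trajectory} for $(c,V)$ is a function $p\ge0$ on $[\ell,A]$ such that $p^2$ is Lipschitz and
\begin{equation}\label{traj}
(p^2/2)'=cp-f_V\quad\hbox{a.e.}
\end{equation}

Suppose that $p>0$ on $(\ell,A)$. Let $X(u)=\int_{(\ell+A)/2}^u dv/p(v)$, and let $\omega_p$ be the inverse of $X$, extended by the constants $\ell$ and $A$ if $X$ is not onto $\R$. With $\Psi_\sigma(s)=\int_{-\infty}^sJ_\sigma$, define
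\begin{equation}\label{T}
T_\sigma p\,(u)=(J_\sigma*\omega_p)(X(u))=\ell+\int_\ell^A\Psi_\sigma\big(X(u)-X(v)\big)\,dv,
\end{equation}
and put $T_0p\,(u)=u$. The function $T_\sigma p$ is nondecreasing with values in $[\ell,A]$. By dominated convergence, it depends continuously in $L^1$ on $\sigma\ge0$ and on $p\in C[\ell,A]$, as long as $p>0$ on $(\ell,A)$. If $V=T_\sigma p$, then $\omega_p$ solves \eqref{tw} wherever $\ell<\omega_p<A$.

Conversely, let $\omega$ be a monotone wavefront from $\ell$ to $A$. Put
\begin{equation}\label{conv}
X(u)=\min\{\xi:\omega(\xi)=u\},\qquad p=\omega'\circ X,\qquad V=(J_\sigma*\omega)\circ X .
\end{equation}
Then $V$ is given by the last expression in \eqref{T}. Multiplying \eqref{tw} by $\omega'$ and integrating, we see that $p$ is a trajectory for $(c,V)$ with $p(\ell)=p(A)=0$.

\begin{lemma}\label{ode}
Let $c,\varepsilon\ge0$ and $f\in L^\infty(z,A)$ with $|f|\le1$. The problem
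\begin{equation}\label{y}
y'=c\sqrt{2y_+}-f\ \hbox{ a.e. in }(z,A),\qquad y(A)=\varepsilon
\end{equation}
has a unique Lipschitz solution. It depends continuously, in $C[z,A]$, on $c$, $\varepsilon$ and $f\in L^1$. Moreover:
\begin{enumerate}
\item[(i)] if $Y$ is Lipschitz, $Y'\le c\sqrt{2Y_+}-f$ and $Y(A)\ge\varepsilon$, then $y\le Y$;
\item[(ii)] if $f$ has a continuous positive minorant on $(z,A)$, then $y>0$ on $(z,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Existence follows from Carath\'eodory's theorem and sublinear growth. On an interval where $y>Y$, the difference $y-Y$ is nondecreasing, so it would stay positive up to $A$. This proves (i) and uniqueness. Continuity follows from uniqueness and the Arzel\`a-Ascoli theorem. In (ii), $y$ is strictly decreasing near every interior point where $y\le0$, so such a point would give $y(A)<0$.
\end{proof}

\begin{lemma}\label{bar}
Let $c\ge(1+A)/\sqrt2$ and $a\le z<A$. Let $V:[z,A)\to[a,A]$ be nondecreasing with $f_V(z)\le0$. Then the solution of \eqref{y} with $f=(f_V)_+$ and $\varepsilon=0$ satisfies $y(u)\le A^2(u-z)^2$.
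\end{lemma}

\begin{proof}
Put $v=u-z\in[0,A-a]$ and $k=1-V(z)$. Then $k\le A$ and $kz\le d$, so
$$f_V(u)\le u(ku-d)\le kuv\le v(d+Av).$$
Let $\alpha=\sqrt2A$ and $q=\alpha v\big(1-\frac{v}{2(A-a)}\big)$. The function
$$\frac{q(c-q')}{v}=\alpha\Big(1-\frac v{2(A-a)}\Big)\Big(c-\alpha+\frac{\alpha v}{A-a}\Big)$$
is concave in $v$. At $v=0$ it equals $\alpha(c-\alpha)\ge d$. At $v=A-a$ it equals $\alpha c/2\ge A^2=d+A(A-a)$. Hence $q(c-q')\ge(f_V)_+$, and Lemma \ref{ode}(i) applies with $Y=q^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Nonexistence follows from Lemma \ref{nec}. Let $c\ge\max\{(1+A)/\sqrt2,c_*(\sigma)\}$. For $0<\eta<1$ put
$$V_\eta(u)=(1-\eta)(1-d/u)+\eta u .$$
This function is nondecreasing, has values in $[a,A]$, and satisfies $f_{V_\eta}=\eta f_0$. Consider nondecreasing $V$ with $a\le V\le V_\eta$, and set $V(a)=a$. By Lemmas \ref{ode} and \ref{bar}, there is a unique trajectory $p$ for $(c,V)$ with $p(A)=0$, and $0<p\le\sqrt2A(u-a)$ on $(a,A)$.

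By Schauder's theorem, the map $V\mapsto\min\{T_\sigma p,V_\eta\}$ has a fixed point. The corresponding profile $\omega_\eta>a$ is nondecreasing, has $\omega_\eta(0)=\frac12$, and solves
$$\omega_\eta''-c\omega_\eta'+\max\{g[\omega_\eta],\eta f_0(\omega_\eta)\}=0\quad\hbox{on }\{\omega_\eta<A\}.$$
These profiles are bounded in $W^{2,\infty}(\R)$. Along a sequence $\eta\to0$ they converge in $C^1_{loc}$ to a nondecreasing function $\omega\in W^{2,\infty}(\R)$. It solves $\omega''-c\omega'+g[\omega]_+=0$ on $I=\{\omega<A\}$. Therefore
\begin{equation}\label{rep}
\omega'(\xi)=\int_{I\cap(\xi,\infty)}e^{c(\xi-s)}g[\omega]_+(s)\,ds .
\end{equation}

If $\omega(+\infty)$ belonged to $[\frac12,A)$, then \eqref{rep} would give $\omega'(+\infty)>0$. So $\omega(+\infty)=A$. By \eqref{rep}, if $\omega'$ vanishes at a point, it vanishes to the right of that point. Hence $\omega'>0$ on $I$.

If $g[\omega](\xi)\le0$ for some $\xi\in I$, we apply Lemma \ref{bar} with $z=\omega(\xi)$ and $V=(J_\sigma*\omega)\circ\omega^{-1}$, and get $\omega'(\xi)=0$. This is impossible. Thus $g[\omega]>0$ on $I$, and $\omega$ solves \eqref{tw} there. By \eqref{g}, condition \eqref{subt} holds on $I$, so Lemma \ref{contact} forces $I=\R$. Finally, $\omega(-\infty)$ is a zero of $f_0$ in $[a,\frac12]$, hence equal to $a$.

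(ii) Let $c\ge c_1>c_0$. Choose $\eta\in(0,1)$ with $\sqrt{1+\eta}\,c_0\le c_1$. Put
$$\rho(u)=(u-a)(A-u),\qquad \kappa_0=\max\Big\{\frac1{\sqrt2},\sqrt{\frac a{A-a}}\Big\},\qquad\kappa=\sqrt{1+\eta}\,\kappa_0 .$$
On $(a,A)$, the function $q=\kappa\rho$ satisfies
$$q'+\frac{(1+\eta)f_0}{q}=\sqrt{1+\eta}\,\Big(\kappa_0(1-2u)+\frac u{\kappa_0}\Big)\le\sqrt{1+\eta}\,c_0\le c .$$
Consider nondecreasing $V$ with $|V-u|\le\eta\rho$. Then $|f_V-f_0|\le\eta f_0$. By Lemma \ref{ode}, the trajectory with $p(A)=0$ satisfies $0<p\le\kappa\rho$ on $(a,A)$. It follows that $a<\omega_p<A$ and $|\rho(\omega_p)'|\le\kappa\rho(\omega_p)$, whence
$$|\omega_p(\xi+s)-\omega_p(\xi)|\le(e^{\kappa|s|}-1)\rho(\omega_p(\xi)).$$
If $\sigma$ is so small that $\int_\R J(s)(e^{\kappa\sigma|s|}-1)ds\le\eta$, then $|T_\sigma p-u|\le\eta\rho$. Schauder's theorem, applied to $V\mapsto T_\sigma p$, gives the wavefront.

For the converse, suppose that there are monotone wavefronts with $\sigma_n\to0$ and speeds $c^{(n)}\le c_1<c_0$. Define $p_n,V_n$ by \eqref{conv}. Integrating \eqref{traj} from $A$ if $c^{(n)}\ge0$, and from $a$ otherwise, we get $p_n^2\le2$. Hence
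$$|V_n-u|\le\int_\R J(s)\min\{1,\sqrt2\sigma_n|s|\}\,ds\to0 .$$
Since $c^{(n)}\int_a^Ap_n=\int_a^Af_{V_n}$, the speeds are eventually positive. By Lemma \ref{ode}, a subsequence converges to a trajectory for $f_0$ with speed at most $c_1$, vanishing at $a$ and $A$ and positive in between. This is a monotone local wavefront slower than $c_0$, which is impossible.
\end{proof}

\section{Wavefronts from $0$ to $A$}

Until the end of the proof of Theorem \ref{T2}, we assume its hypotheses. In particular $A\ge2a>0$.

\begin{lemma}\label{sig}
The function $c_*$ is an increasing homeomorphism from $(0,\infty)$ onto $\R$, and $\sigma_-<\sigma_+\le\sqrt2\,\sigma_-$.
\end{lemma}

\begin{proof}
Since $J$ is even, $M(\lambda)\ge1+m_2\lambda^2/2$, where $m_2=\int_\R s^2J(s)ds>0$. We have
$$c_*(\sigma)=\min_{\lambda>0}\Big(\sigma\,\frac{A^2M(\lambda)-d}{\lambda}-\frac\lambda\sigma\Big).$$
So $c_*$ is finite and strictly increasing, with limits $-\infty$ at $0$ and $+\infty$ at $\infty$. It is continuous because $\sigma c_*(\sigma)$ is a concave function of $\sigma^2$. As $c_-<c_+$, we get $\sigma_-<\sigma_+$.

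Take $\mu>0$ with $\mu^2+c_+\mu+d=A^2M(\sigma_+\mu)\ge A^2$. At $\mu=A/2$ the left side equals $\frac34A^2+\frac12aA\le A^2$. Hence $\mu\ge A/2\ge c_+-\sqrt2c_-$, and so
$$(\sqrt2\mu)^2+c_-\sqrt2\mu+d\ge A^2M(\sigma_+\mu).$$
This gives $c_*(\sigma_+/\sqrt2)\le c_-$.
\end{proof}

From now on $\ell=0$. Let $\mathcal V$ be the set of nondecreasing $V:(0,A)\to[0,A]$ such that
$$W(u):=\int_0^u(V(t)-t)\,dt\ge0\ \hbox{ on }[0,A],\qquad W(A)=0 .$$
It is convex and compact in $L^1(0,A)$. Since $J$ is even, $\Psi_\sigma(s)+\Psi_\sigma(-s)=1$. Hence every $V$ of the form \eqref{T} with $\sigma>0$ has
\begin{equation}\label{W}
W(u)=\int_0^u\!\!\int_u^A\Psi_\sigma\big(X(t)-X(v)\big)\,dv\,dt,
\end{equation}
and belongs to $\mathcal V$.

We need three properties of $V\in\mathcal V$. First, Chebyshev's integral inequality gives $\int_0^ut^2V\ge\frac{u^2}3\int_0^uV\ge\frac{u^4}6$. So every trajectory satisfies
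\begin{equation}\label{left}
\frac{p(u)^2}2\ge c\int_0^up+Q(u),\qquad Q(u)=\frac{du^2}2-\frac{u^3}3+\frac{u^4}6 .
\end{equation}
Second, for $0\le b<u\le A$,
\begin{equation}\label{mean}
\frac1{u-b}\int_b^uV\le\frac1{A-b}\int_b^AV\le\frac{A+b}2 .
\end{equation}
Third, $\int_0^A\varphi\,(V-u)\,du=-\int_0^AW\,d\varphi\le0$ for bounded nondecreasing $\varphi$. Since $f_V=f_0-u^2(V-u)$, this gives
\begin{equation}\label{maj}
\int_b^Af_V\ge\int_b^Af_0,\qquad\int_0^Au^{-\beta}f_V\ge\int_0^Au^{-\beta}f_0\quad(0\le\beta\le1).
\end{equation}
Note that $\int_0^Af_0=A^3(A-2a)/12\ge0$. By the sign pattern of $f_0$, it follows that $\int_b^Af_0>0$ for $0<b<A$.

The next two lemmas are the core of the proof. If a trajectory vanishes at an interior point, its left part bounds $c$ from above and its right part bounds $c$ from below. The two bounds turn out to be incompatible.

\begin{lemma}\label{up}
Let $V\in\mathcal V$ and $c>0$. Let $p$ be a trajectory with $p(b)=0$ for some $b\in(0,A]$. Then $2b-b^2>3d$ and
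$$c\le\frac{m^2-d}m,\qquad\hbox{where } m=\sqrt{2b-b^2-2d}>\sqrt d .$$
For $b=A$ this reads $c\le c_+$.
\end{lemma}

\begin{proof}
By \eqref{left}, $p(u)>0$ for small $u>0$, and then $Q(b)<0$. This is the inequality $2b-b^2>3d$. It implies $3m^2>2b-b^2\ge b^2$. For $q(u)=mu(1-u/b)$, expanding both sides shows that
\begin{equation}\label{id}
\frac{m^2-d}m\int_0^uq+Q(u)-\frac{q(u)^2}2=\frac{3m^2-b^2}{6b^2}\,u^3(b-u)\ge0\quad\hbox{on }[0,b].
\end{equation}

Suppose that $cm>m^2-d$. By \eqref{left}, the number $\gamma=\liminf_{u\to0}p(u)/u$ is infinite or satisfies $\gamma^2\ge c\gamma+d$. Hence $\gamma>m$, and $p>q$ for small $u>0$. Let $u_1\in(0,b]$ be the first point where $p=q$. Then \eqref{left} and \eqref{id} give
$$\frac{q(u_1)^2}2\ge c\int_0^{u_1}q+Q(u_1)>\frac{q(u_1)^2}2,$$
a contradiction. For $b=A$ we have $m=A$ and $(A^2-d)/A=c_+$.
\end{proof}

\begin{lemma}\label{pos}
Let $V\in\mathcal V$ and $c\in\R$. Every trajectory for $(c,V)$ is positive on $(0,A)$.
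\end{lemma}

\begin{proof}
Suppose that $p(b)=0$ with $0<b<A$. By \eqref{traj} and \eqref{maj}, $c\int_b^Ap\ge\int_b^Af_V>0$, so $c>0$. Put
$$k=b\Big(1-\frac{A+b}2\Big)>0,\qquad\delta=d-k=\frac{(2a-b)(A-b)}2 .$$
As $u\downarrow b$ we have $p(u)^2/2=-(u-b)(f_V(b+)+o(1))$, so $f_V(b+)\le0$. On the other hand, \eqref{mean} gives $f_V(b+)\ge-b\delta$. Hence $\delta\ge0$, that is, $b\le2a$ and $k\le d$. Lemma \ref{up} now yields
\begin{equation}\label{cup}
c\sqrt d<m^2-d=d-(2a-b)(2A-b)\le d-A(2a-b).
\end{equation}

On $[b,A]$ let $r=p/u$, and put $R=\max r$ and $B=cR+\delta$. By \eqref{traj},
$$\Big(\frac{r^2}2\Big)'=\frac{cr-r^2+d}u-(1-V)\le\frac{cR+d}u-(1-V).$$
Integrate from $b$ to $u=be^z$ and use \eqref{mean}. For $0\le z\le Z:=\ln(A/b)$ we obtain
$$\frac{r^2}2\le(cR+d)z-k(e^z-1)\le Bz-\frac{kz^2}2 .$$
Taking $z=Z$ gives $B\ge kZ/2$. Maximizing the right side in $z$ gives $R\le B/\sqrt k$. If $c\le\sqrt k$, it follows that
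$$\delta=B-cR\ge B\Big(1-\frac c{\sqrt k}\Big)\ge\frac Z2\,(k-c\sqrt k).$$
Thus $c\sqrt k\ge k-2\delta/Z$, and this is trivially true also for $c>\sqrt k$. Finally, the elementary inequality $Z\ge2(A-b)/(A+b)$ gives
$$c\sqrt d\ge c\sqrt k\ge d-\frac{(2a-b)(A-b)}2-\frac{(2a-b)(A+b)}2=d-A(2a-b).$$
This contradicts \eqref{cup}.
\end{proof}

We can now solve the local problem for every $V\in\mathcal V$.

\begin{proposition}\label{local}
For each $V\in\mathcal V$ there is exactly one pair $(c_V,p_V)$ such that $p_V$ is a trajectory for $(c_V,V)$ and $p_V(0)=p_V(A)=0$. It satisfies
$$c_-\le c_V\le c_+,\qquad 0<p_V(u)\le(2c_V+\sqrt d)\,u\ \hbox{ on }(0,A),$$
and it depends continuously on $V$ in $\R\times C[0,A]$.
\end{proposition}

\begin{proof}
\emph{Bounds.} Let $(c,p)$ be such a pair. Lemma \ref{pos} gives $p>0$ on $(0,A)$. Since $c\int_0^Ap=\int_0^Af_V\ge0$, we have $c\ge0$, and Lemma \ref{up} gives $c\le c_+$. As $f_V\ge-du$, the number $P=\max_{[0,u]}p$ satisfies $P^2\le2cuP+du^2$. This proves the upper bound for $p$.

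For the bound $c\ge c_-$ we may assume $A>2a$. Take $\beta=(A-2a)/(A-a)\in(0,1)$. Multiply \eqref{traj} by $u^{-\beta}$ and integrate by parts:
$$\int_0^Au^{-\beta}f_V=\int_0^Au^{-\beta}\Big(cp-\frac{\beta p^2}{2u}\Big)\le\frac{c^2}{2\beta}\int_0^Au^{1-\beta}=\frac{c^2A^{2-\beta}}{2\beta(2-\beta)} .$$
On the other hand,
$$\int_0^Au^{-\beta}f_0=\frac{A^{3-\beta}\big((2-\beta)A-(4-\beta)a\big)}{(2-\beta)(3-\beta)(4-\beta)} .$$
With \eqref{maj} and our choice of $\beta$, we obtain
$$c^2\ge\frac{2A(A-a)(A-2a)^2}{(2A-a)(3A-2a)}\ge\frac{(A-2a)^2}3,$$
because $6A(A-a)-(2A-a)(3A-2a)=a(A-2a)\ge0$.

\emph{Existence.} Let $y_{c,\varepsilon}$ solve \eqref{y} on $[0,A]$ with $f=f_V$. For $\varepsilon>0$, \eqref{maj} gives $y_{0,\varepsilon}>0$. Let $c_\varepsilon$ be the largest $c\in[0,1]$ with $y_{c,\varepsilon}\ge0$ on $[0,A]$. Along a sequence $\varepsilon\to0$ we have $c_\varepsilon\to c$ and $y_{c_\varepsilon,\varepsilon}\to y_{c,0}\ge0$. Lemma \ref{up} gives $c\le c_+<1$, so eventually $c_\varepsilon<1$.

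By the maximality of $c_\varepsilon$, the function $y_{c_\varepsilon,\varepsilon}$ then has a zero. By Lemma \ref{pos} this zero is $u=0$. Hence $p=\sqrt{2y_{c,0}}$ is a trajectory vanishing at both ends.

\emph{Uniqueness.} For a given speed, uniqueness follows from Lemma \ref{ode}. Suppose that there are two pairs with $0\le c_1<c_2$, and let $D=(p_1^2-p_2^2)/2$. Then $D\ge0$ by Lemma \ref{ode}(i), and $D\not\equiv0$ by \eqref{traj}. Moreover,
$$D'\le c_2(p_1-p_2)=\frac{2c_2}{p_1+p_2}\,D\quad\hbox{on }(0,A).$$
For $u\le d/2$ we have $f_V\le-du/2$, so $p_1\ge\sqrt{d/2}\,u$ and $p_2\ge c_2u$. There the coefficient of $D$ is at most $\gamma/u$ for some $\gamma<2$. Integrating backwards from a point where $D>0$, we find $D\ge Cu^\gamma$ near $0$ with $C>0$. This contradicts $p_1=O(u)$.

Continuity follows from the bounds, uniqueness and Lemma \ref{ode}.
\end{proof}

The last lemma is needed only for uniqueness. It is a variant of the sign property of fundamental solutions proved in \cite{TPT}.

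\begin{lemma}\label{green}
Assume \eqref{uq} and $0\le c\le c_+$. Put $\mathcal M\varphi=-\varphi''+c\varphi'+d\varphi+A^2J_\sigma*\varphi$. There is a positive $H\in L^1(\R)$, with $\int_\R H=1/(A^2+d)$, such that $\varphi=H*\mathcal M\varphi$ for all $\varphi\in C^2_b(\R)$.
\end{lemma}

\begin{proof}
We have $\mathcal Me^{z\xi}=(-z^2+cz+d+A^2M(\sigma z))e^{z\xi}$. The factor is continuous on $[-\lambda,\lambda]$, positive at $0$ and nonpositive at $\pm\lambda$. So it has zeros $z_-<0<z_+$. Let
$$E_\pm=\frac{e^{z_\pm\xi}}{z_+-z_-},\qquad G=\min\{E_-,E_+\}.$$
Then $\mathcal MG=\delta_0-k$ with $k\in L^1(\R)$, where $\delta_0$ is the Dirac mass. Since $\mathcal ME_\pm=0$, we have $k=A^2J_\sigma*(E_--G)$ on $\xi>0$ and $k=A^2J_\sigma*(E_+-G)$ on $\xi<0$. Thus $k\ge0$. Integration gives $\int_\R k=1-(A^2+d)\int_\R G<1$. Hence
$$H=G+G*k+G*k*k+\cdots$$
converges in $L^1$, is positive, and satisfies $\mathcal MH=\delta_0$. The assertions follow.
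\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The claims about $\sigma_\pm$ are contained in Lemma \ref{sig}. We begin with (ii).

(ii) Given a monotone wavefront, define $p$ and $V$ by \eqref{conv}. Then $V\in\mathcal V$, so $c=c_V\in[c_-,c_+]$. Lemma \ref{nec} gives $c\ge c_*(\sigma)$. Since $\Psi_\sigma$ is continuous and $\Psi_\sigma(0)=\frac12$, \eqref{W} shows that $W>0$ at each point of continuity of $X$. Therefore
$$c\int_0^Ap=\int_0^Af_0+2\int_0^AuW>0 .$$

(i) If $\sigma>\sigma_+$, then $c_*(\sigma)>c_+$, and nonexistence follows from (ii). For existence, consider
$$\mathcal T:[0,\infty)\times\mathcal V\to\mathcal V,\qquad\mathcal T(\sigma,V)=T_\sigma p_V .$$
This map is continuous by Proposition \ref{local}. By Schauder's theorem it has a fixed point $V$ for each $\sigma>0$.

Let $\omega=\omega_{p_V}\in W^{2,\infty}(\R)$. This function is nondecreasing with limits $0$ and $A$, and it is positive because $p_V=O(u)$. On $\{\omega<A\}$ it solves \eqref{tw} with $c=c_V$, and $\omega'>0$ there. As $J$ is even and $w$ is nonincreasing, $J_\sigma*w\ge w/2$. Together with $A+\omega>2a$, this gives \eqref{subt}. By Lemma \ref{contact},
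\begin{equation}\label{crit}
c_V\ge c_*(\sigma)\ \Longrightarrow\ \omega\hbox{ is a wavefront with }\omega'>0\hbox{ on }\R .
\end{equation}
For $\sigma\le\sigma_-$ we have $c_V\ge c_-\ge c_*(\sigma)$, so \eqref{crit} applies.

(iii) We use two topological facts. The first is Browder's theorem \cite{Br}: if $\mathcal K$ is a compact convex subset of a Banach space and $\mathcal T:[0,\Sigma]\times\mathcal K\to\mathcal K$ is continuous, then $\{(\sigma,V):\mathcal T(\sigma,V)=V\}$ contains a compact connected set $\mathcal C$ which meets both $\sigma=0$ and $\sigma=\Sigma$. The second is the boundary bumping theorem \cite[Chapter V]{Na}: each component of a nonempty proper closed subset of a compact connected metric space meets the boundary of that subset.

Take $\mathcal K=\mathcal V$ and $\Sigma>\sigma_+$. The only fixed point at $\sigma=0$ is $V(u)=u$, and it gives the wavefront \eqref{loc}. Let
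$$\mathcal E=\{(\sigma,V)\in\mathcal C:\ \sigma=0\ \hbox{ or }\ c_V\ge c_*(\sigma)\}.$$
This set contains all points of $\mathcal C$ with $\sigma\le\sigma_-$ and none with $\sigma>\sigma_+$. It is closed, and $c_V=c_*(\sigma)$ on its boundary in $\mathcal C$. So the component of $\mathcal E$ through the point with $\sigma=0$ contains a point with $c_V=c_*(\sigma)$.

The map $V\mapsto\omega_{p_V}$ is continuous into $C_b(\R)$. Indeed, the profiles are continuous and monotone with the same limits at $\pm\infty$, so their pointwise convergence is uniform. By \eqref{crit}, the image of the above component under $(\sigma,V)\mapsto(\sigma,c_V,\omega_{p_V})$ is the required set.

(iv) Condition \eqref{uq} implies $c_*(\sigma)\le0\le c_-$, so existence follows from (i). Let $(c_1,\omega_1)$ and $(c_2,\omega_2)$ be monotone wavefronts with $c_1\le c_2$. By (ii), Lemma \ref{green} applies with $c=c_2$. For continuous $\varphi$ with values in $[0,A]$, put
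$$N(\varphi)=\varphi^2+(A^2-\varphi^2)J_\sigma*\varphi,\qquad S\varphi=H*N(\varphi).$$
We have
\begin{equation}\label{N}
N(\varphi)-N(\psi)=(A^2-\psi^2)J_\sigma*(\varphi-\psi)+(\varphi^2-\psi^2)(1-J_\sigma*\varphi).
\end{equation}
Since $A<1$, it follows that $S\varphi>S\psi$ everywhere if $\varphi\ge\psi$ and $\varphi\not\equiv\psi$. Writing $\omega_1^\tau=\omega_1(\cdot+\tau)$, we get from \eqref{tw}
\begin{equation}\label{S}
\omega_2=S\omega_2,\qquad\omega_1^\tau=S\omega_1^\tau+(c_2-c_1)H*(\omega_1^\tau)'\ge S\omega_1^\tau .
\end{equation}
In particular $\omega_2<SA=A$.

Fix $\delta\in(0,A)$ with $(A-\delta)^2>d$, and let
$$\theta=A^2-(\omega_2-\delta)_+^2+2\omega_2(1-J_\sigma*\omega_2).$$
Its limits at $-\infty$ and $+\infty$ are $A^2$ and $A^2-(A-\delta)^2+2d$. Both are less than $A^2+d$. So $H*\theta<1$ outside some interval $[-R,R]$.

The function $m(\tau)=\sup_\R(\omega_2-\omega_1^\tau)\ge0$ is continuous and nonincreasing. It tends to $0$ as $\tau\to+\infty$ and is positive for very negative $\tau$. If $0<m(\tau)\le\delta$, then \eqref{N} and \eqref{S} give
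$$\omega_2-\omega_1^\tau\le S\omega_2-S\big((\omega_2-m(\tau))_+\big)\le m(\tau)\,H*\theta,$$
so the supremum is attained in $[-R,R]$. Consequently,
\begin{equation}\label{slide}
m(\tau)\le\delta\ \hbox{ and }\ \omega_2<\omega_1^\tau\hbox{ on }[-R,R]\quad\Longrightarrow\quad m(\tau)=0 .
\end{equation}
Thus $m(\tau)=0$ for large $\tau$. Let $\tau_*$ be the smallest zero of $m$. Then $\omega_2\le\omega_1^{\tau_*}$. Equality holds at some point, since otherwise \eqref{slide} would apply to slightly smaller $\tau$. By \eqref{S} and the strict monotonicity of $S$, we get $\omega_2\equiv\omega_1^{\tau_*}$, and then $c_1=c_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Let $(\bar c,\bar\omega)$ be the wavefront \eqref{loc}. Denote by $C_0^j$ the space of $C^j$ functions which vanish at $\pm\infty$ together with their derivatives up to order $j$. For $v\in C_0^2$ with $v(0)=0$, let $F(\sigma,c,v)\in C_0^0$ be the left side of \eqref{tw} at $\omega=\bar\omega+v$. We have
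$$\|J_\sigma*\varphi-\varphi\|_\infty\le\|\varphi\|_{C^1}\int_\R J(s)\min\{2,\sigma|s|\}\,ds,$$
and the integral tends to $0$ with $\sigma$. So $F$ and $D_{(c,v)}F$ are continuous at $(0,\bar c,0)$.

The derivative at this point is $(\gamma,v)\mapsto\mathcal Lv-\gamma\bar\omega'$, where $\mathcal Lv=v''-\bar cv'+f_0'(\bar\omega)v$. Since $f_0'(0)$ and $f_0'(A)$ are negative, the theory of exponential dichotomies \cite[Lemma 4.2]{Pa} applies. The bounded solutions of $\mathcal Lv=0$ are the multiples of $\bar\omega'$. For $h\in C_0^0$, the equation $\mathcal Lv=h$ has a bounded solution, necessarily in $C_0^2$, if and only if $\int_\R e^{-\bar c\xi}\bar\omega'h=0$.

As $\bar\omega'>0$, the derivative is an isomorphism. The implicit function theorem gives a solution with limits $0$ and $A$ for small $\sigma$, and $v\to0$ as $\sigma\to0$. In particular $J_\sigma*\omega<1$. At a negative minimum, \eqref{tw} would then give $\omega''<0$. Hence $\omega\ge0$.

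If $M=\infty$ on $(0,\infty)$, then $c_*(\sigma)=+\infty$, and the last assertion follows from Lemma \ref{nec}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACR} M.~Alfaro, J.~Coville and G.~Raoul, Bistable travelling waves for nonlocal reaction diffusion equations, {\it Discrete Contin. Dyn. Syst.} {\bf 34} (2014), 1775--1791.

\bibitem{ADV} N.~Apreutesei, A.~Ducrot and V.~Volpert, Travelling waves for integro-differential equations in population dynamics, {\it Discrete Contin. Dyn. Syst. Ser. B} {\bf 11} (2009), 541--561.

\bibitem{BD} R.~D.~Benguria and M.~C.~Depassier, Speed of fronts of the reaction-diffusion equation, {\it Phys. Rev. Lett.} {\bf 77} (1996), 1171--1173.

\bibitem{BNPR} H.~Berestycki, G.~Nadin, B.~Perthame and L.~Ryzhik, The non-local Fisher-KPP equation: travelling waves and steady states, {\it Nonlinearity} {\bf 22} (2009), 2813--2844.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, On the method of moving planes and the sliding method, {\it Bol. Soc. Brasil. Mat.} {\bf 22} (1991), 1--37.

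\bibitem{Br} F.~E.~Browder, On continuity of fixed points under deformations of continuous mappings, {\it Summa Brasil. Math.} {\bf 4} (1960), 183--191.

\bibitem{FZ} J.~Fang and X.-Q.~Zhao, Monotone wavefronts of the nonlocal Fisher-KPP equation, {\it Nonlinearity} {\bf 24} (2011), 3043--3054.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Rational Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{GT} A.~Gomez and S.~Trofimchuk, Monotone traveling wavefronts of the KPP-Fisher delayed equation, {\it J. Differential Equations} {\bf 250} (2011), 1767--1787.

\bibitem{HR} K.~P.~Hadeler and F.~Rothe, Travelling fronts in nonlinear diffusion equations, {\it J. Math. Biol.} {\bf 2} (1975), 251--263.

\bibitem{HCY} B.-S.~Han, M.-X.~Chang and Y.~Yang, Spatial dynamics of a nonlocal bistable reaction diffusion equation, {\it Electron. J. Differential Equations} {\bf 2020} (2020), No.~84, 1--23.

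\bibitem{La} H.~G.~Landau, On dominance relations and the structure of animal societies III. The condition for a score structure, {\it Bull. Math. Biophys.} {\bf 15} (1953), 143--148.

\bibitem{LLC} J.~Li, E.~Latos and L.~Chen, Wavefronts for a nonlinear nonlocal bistable reaction-diffusion equation in population dynamics, arXiv:1701.06875 (2017).

\bibitem{Na} S.~B.~Nadler, Jr., {\it Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{Pa} K.~J.~Palmer, Exponential dichotomies and transversal homoclinic points, {\it J. Differential Equations} {\bf 55} (1984), 225--256.

\bibitem{TPT} E.~Trofimchuk, M.~Pinto and S.~Trofimchuk, Monotone waves for non-monotone and non-local monostable reaction-diffusion equations, arXiv:1509.04789 (2015).

\bibitem{TV} S.~Trofimchuk and V.~Volpert, Global continuation of monotone waves for bistable delayed equations with unimodal nonlinearities, arXiv:1706.03403 (2017).

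\end{thebibliography}
\end{document}
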